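\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\CS}{{\rm CS}}
\newcommand{\erf}{{\rm erf}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\date{}
\begin{document}

\begin{center}
{\LARGE The vacuum and the anomalies of large-$N$ reduced models of supersymmetric quiver and Chern-Simons gauge theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{center}
{\bf Abstract}
\end{center}

We show that the Eguchi-Kawai model of an anomaly-free supersymmetric quiver gauge theory with flavor selects its own background, under a positivity condition on the R-charges. At any coupling and any finite matrix size, the fuzzy spheres which generate $S^3$ give the unique supersymmetric state of lowest energy. In a suitable R-frame this is the unique ground state. The result covers supersymmetric QCD with $N_f>N_c$. We also derive the chiral anomaly of these models, which had been assumed so far, and the parity anomaly of the reduced Chern-Simons theories.

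\newpage

\section{Introduction}

The Eguchi-Kawai equivalence \cite{EK82} offers a way to regularize a planar gauge theory without a lattice. On $S^3$ it is compatible with supersymmetry, because the derivatives can be generated by concentric fuzzy spheres \cite{IIST08}. Hanada, Mannelli and Matsuo \cite{HMM} used this idea to formulate supersymmetric quiver theories, supersymmetric QCD (SQCD) in the Veneziano limit, and the ABJM theory. The method has since been extended to group manifolds \cite{KST09} and tested by localization \cite{AIOS12,HY12}. (For a recent lattice approach to the Veneziano limit, see \cite{GA26}.)

Two problems remain. The first is that the background is put in by hand. The matrix model has a classical vacuum for every representation of $SU(2)$, and the equivalence concerns one of them. Tunneling is argued to disappear at infinite multiplicity \cite{KST09}, and in the localization formulae one term is picked from a sum over vacua \cite{AIOS12,HY12}. This does not say which state should be studied at finite size and finite coupling. The second is the chiral anomaly. The axial symmetry of the reduced SQCD is exact, and in \cite{HMM} an effect which breaks it had to be assumed. Anomalies have been obtained in unitary reduced models with overlap fermions \cite{KS02,IKS03}, and for spatially constant gauge fields on $S^3$ \cite{APV21}. To our knowledge they have not been derived in the supersymmetric Eguchi-Kawai models.

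In this paper we solve both problems, which turn out to be related. The Casimir energy of the fuzzy spheres is a quadratic form in their multiplicities, and its gradient at the $S^3$ background is the anomaly of the R-symmetry. With the conformal coupling of \cite{HMM}, this background is not the lowest vacuum of SQCD unless $N_f/N_c=3$. With the anomaly-free R-charge it is the unique lowest one, and we prove that the corresponding state survives at any coupling (Theorem 1). We then obtain an exact index formula for the transitions between vacua, and the anomaly equation itself with an error bound uniform in the ranks (Theorem 2).

Several ingredients are known. The matrix Lagrangian with general R-charges, its superalgebra and its R-frames are in \cite{ADD15} (see also \cite{Lee26}). The need for an anomaly-free R-symmetry in the field theory on ${\mathbb R}\times S^3$ is explained in \cite{Rom05,FS11}. The Casimir energy of one multiplet is computed in \cite{Assel15}, and a similar dependence on the vacuum occurs on lens spaces \cite{BNY11}. Instantons between fuzzy spheres and their adjoint zero modes are studied in \cite{Kron90,BHP00,YY03}. Our passage to finite coupling uses Witten's conjugation argument \cite{Witten82}; the corresponding question for the BMN model is treated in \cite{CDDLT26}.

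In \S~\ref{sec:basics} we review the reduced model and write down its supercharge. In \S~\ref{sec:vacuum} we determine its vacuum, first for SQCD and then for general quivers. In \S~\ref{sec:anomaly} we derive the chiral anomaly and the parity anomaly.

\section{The basics of the reduced model on ${\mathbb R}\times S^3$}\label{sec:basics}

\subsection{Action and backgrounds}

We take the radius of $S^3$ to be 2, i.e.\ $\mu=1$ in the notation of \cite{HMM}. Consider a quiver whose nodes $a$ have ranks $N_a$. Each node is either a gauge node or a flavor node. An arrow $e:b\to a$ is a chiral multiplet $(\phi_e,\psi_e)$ of R-charge $0<r_e<2$. The superpotential $W$ is cubic or zero, has R-charge 2, and is invariant under the unitary groups of all nodes.

In the reduced model a node carries three $K_a\times K_a$ Hermitian matrices $X^a_i$, and $\phi_e,\psi_e$ are $K_a\times K_b$ matrices. We define
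\begin{equation}
B_i=X_i+i\epsilon_{ijk}X_jX_k,\qquad
\Pi_i\phi_e=X^a_i\phi_e-\phi_eX^b_i,\qquad
\cD=\sigma_i\Pi_i+\tfrac12 .
\end{equation}
For the gaugino $\lambda$ both ends are the same node. The Lagrangian is \cite{ADD15}
\begin{align}
L={}&\sum_{a\ {\rm gauge}}\frac1{g_a^2}\Tr\Big\{\tfrac12(D_tX_i)^2-\tfrac12B_i^2+i\lambda^\dagger D_t\lambda+\lambda^\dagger(\cD+\tfrac12)\lambda\Big\}\nonumber\\
&+\sum_e\Tr\Big\{|(D_t+ic_e)\phi|^2-|\Pi_i\phi|^2-\tfrac14|\phi|^2+i\psi^\dagger(D_t+ic_e)\psi+\psi^\dagger\cD\psi\Big\}+L_{\rm int},
\label{L}
\end{align}
where $c_e=(r_e-1)/2$. The D-term, Yukawa and superpotential couplings in $L_{\rm int}$ have their flat-space form. The gauge group is the product of the $U(K_a)$ over the gauge nodes.

Let $[n]$ be the $n$-dimensional irreducible representation of $SU(2)$. The background which generates $S^3$ is $X^a_i=L_i$, the generators in the representation
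\begin{equation}
V^0_a=\cR\otimes{\mathbb C}^{N_a},\qquad \cR=\bigoplus_{n\in I}\rho_n[n],\qquad K_a=N_a\dim\cR .
\label{bg}
\end{equation}
Two choices of $\cR$ are in use:
\begin{align}
&\text{band \cite{IIST08,HMM}:}&&I=\{n:|n-P|\le T/2\},&&\rho_n=1,&&\kappa=1/P,\nonumber\\
&\text{regular \cite{KST09}:}&&I=\{1,\cdots,T\},&&\rho_n=n,&&\kappa=1.
\end{align}
For the band $T$ is even and $T\le P$. The reduction rule is $\int_{S^3}\Tr\to16\pi^2\kappa\,\Tr$. The planar diagrams of the field theory are recovered when $T\to\infty$, together with $T/P\to0$ for the band. This argument does not depend on the $c_e$, which only shift $D_t$ by constants.

At a flavor node the vector multiplet is frozen at the background (\ref{bg}), as in the zero-coupling limit of \cite{HMM}. {\it At the gauge nodes we impose no background.}

\subsection{Supersymmetry}\label{sec:susy}

To interpolate to weak coupling we multiply the action by $z>0$. The model (\ref{L}) is $z=1$, and weak coupling is $z\to\infty$. We write $X_i=X_i^A{\sf T}^A$ with $\Tr{\sf T}^A{\sf T}^B=g_a^2\delta^{AB}$, normalize the fermions canonically, and order all operators symmetrically. The matrix Chern-Simons function is
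\begin{equation}
\CS(X)=\Tr\Big(2X_i^2+\tfrac{4i}3\epsilon_{ijk}X_iX_jX_k\Big),\qquad \delta\CS=4\,\Tr(B_i\,\delta X_i).
\label{CS}
\end{equation}
One of the supercharges is
\begin{align}
Q&=z^{-1/2}e^{-zh}\,{\sf d}\,e^{zh}+z^{1/2}{\sf q},\label{Q}\\
h&=\sum_{a\ {\rm gauge}}\frac{\CS(X^a)}{4g_a^2}-\phi^\dagger\cdot(\Pi_3+\tfrac12)\phi,\nonumber\\
{\sf d}&=\lambda_\uparrow^A\Big(\frac{\partial}{\partial X_1^A}+i\frac{\partial}{\partial X_2^A}\Big)-\lambda^A_\downarrow\frac{\partial}{\partial X_3^A}-\sqrt2\,\psi_\uparrow^\dagger\cdot\frac{\partial}{\partial\phi^\dagger},\nonumber\\
{\sf q}&=\sqrt2\,\psi_\downarrow^\dagger\cdot(\Pi_1+i\Pi_2)\phi+\sqrt2\,\psi_\downarrow\cdot\frac{\partial W}{\partial\phi}.\nonumber
\end{align}
The dot is a sum over the components of all arrows. On gauge-invariant states,
\begin{equation}
Q^2=0,\qquad \{Q,Q^\dagger\}=2\big(H-\tfrac12R-J_3\big).
\label{alg}
\end{equation}
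Here $H$ is the Hamiltonian of (\ref{L}), $R$ is the R-charge and $J_3$ is the angular momentum.

Let us indicate how (\ref{alg}) is checked. The first relation follows from the invariance of $W$. In the second, the potential is rearranged by $|(\Pi_1+i\Pi_2)\phi|^2=\phi^\dagger\cdot(\Pi_1^2+\Pi_2^2+B_3-\Pi_3)\phi$, where $B_3$ acts on $\phi$ in the same way as $X_3$. The $\phi$-independent fermion bilinears in $\frac12\{Q,Q^\dagger\}$ are
\begin{equation}
-\lambda^\dagger\big(\cD+1+\tfrac12\sigma_3+\Pi_3\big)\lambda-\psi^\dagger\big(\cD+\tfrac12\sigma_3+\Pi_3\big)\psi .
\end{equation}
The terms with $\Pi_3$ combine with bosonic terms into the gauge generator with parameter $X_3$. At a flavor node this generator is the part of $J_3$ which rotates the frozen background.

The operator $Q$ belongs to a doublet which commutes with $H$ and lowers $R$ by one. The other component obeys (\ref{alg}) with $J_3\to-J_3$. Hence $H-R/2\ge0$, with equality precisely on the states annihilated by all four supercharges.

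In canonical real coordinates $x$ for the bosons,
\begin{gather}
H=\frac1{2z}|-i\nabla-z{\bf a}(x)|^2+z\cV(x)+{\cal M}(x),\label{H}\\
\cV=\sum_{a\ {\rm gauge}}\frac{\Tr B_i^2}{2g_a^2}+\sum_e\Tr\Big(|\Pi_i\phi_e|^2+\frac{r_e(2-r_e)}4|\phi_e|^2\Big)+\frac12(\phi^\dagger\cdot{\sf T}^A\phi)^2+|\partial W|^2.\nonumber
\end{gather}
The vector potential ${\bf a}$ is linear in $\phi$, and the fermion bilinear ${\cal M}$ is at most linear in $x$.

A time-dependent R-rotation of the fields changes the {\it R-frame}, and replaces $H$ by
\begin{equation}
H_\varepsilon=H-\big(\tfrac12-\varepsilon\big)R .
\label{frame}
\end{equation}
The conformally coupled model of \cite{HMM} corresponds to $r_e=2/3$ and $\varepsilon=3/4$, with the scalar mass at its conformal value $\mu^2/4$.

\section{The vacuum of the reduced quiver gauge theories}\label{sec:vacuum}

\subsection{Casimir energy of the fuzzy spheres}\label{sec:casimir}

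The potential vanishes if and only if $\phi=0$ and $B_i=0$. A classical vacuum is therefore a choice of a $K_a$-dimensional representation $V_a=\bigoplus_nm^a_n[n]$ at each gauge node.

Let $\langle V,V'\rangle$ be the number of irreducible components of $V\otimes V'$,
\begin{equation}
\langle V,V'\rangle=\sum_{n,n'}m_nm'_{n'}\min(n,n')=\sum_{k\ge1}\Big(\sum_{n\ge k}m_n\Big)\Big(\sum_{n\ge k}m'_n\Big).
\end{equation}
The last form shows that this is a positive definite inner product on real combinations of representations. We write $\|V\|^2=\langle V,V\rangle$. With $[0]=0$, the combinations
\begin{equation}
\alpha_n=2[n]-[n-1]-[n+1]
\qquad\text{satisfy}\qquad
\dim\alpha_n=0,\quad\langle\alpha_n,V\rangle=m_n,\quad\|\alpha_n\|^2=2 .
\label{alpha}
\end{equation}

On a spin $j$ component of $V_a\otimes V_b$, the operator $\cD$ has the eigenvalues $j+\frac12$ and $-(j+\frac12)$, with multiplicities $2j+2$ and $2j$. The linearization of $B_i$ has the eigenvalues $j+1$, $0$, $-j$ on total spin $j+1$, $j$, $j-1$. Its zero modes are the gauge directions. Thus each spin $j$ component gives the following oscillators.
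\begin{center}
\begin{tabular}{c|c|c|c}
multiplet&energy&bosons&fermions\\\hline
chiral&$j+r/2$&$2j+1$&$2j$\\
chiral&$j+1-r/2$&$2j+1$&$2j+2$\\
vector ($j>0$)&$j$&$2j-1$&$2j$\\
vector&$j+1$&$2j+3$&$2j+2$
\end{tabular}
\end{center}
All the energies are positive. The zero-point energy is $(r-1)/2$ for a chiral multiplet and $1/2$ for a vector multiplet, independently of $j$.

In the Fock vacuum the fermion modes with $\cD>0$ are filled. The fermion number of the sea is then
\begin{equation}
\tfrac12\Tr{\rm sgn}\,\cD=\langle V_a,V_b\rangle .
\label{sea}
\end{equation}
Hence the R-charge and the energy of the Fock vacuum are
\begin{equation}
R(V)=\sum_{a\ {\rm gauge}}\|V_a\|^2+\sum_{e:b\to a}(r_e-1)\langle V_a,V_b\rangle,\qquad E(V)=\tfrac12R(V).
\label{RV}
\end{equation}
In the frame (\ref{frame}) the energy is $\varepsilon R(V)$.

\subsection{Supersymmetric QCD}\label{sec:sqcd}

The simplest case has one gauge node of rank $N_c\ge2$, one flavor node of rank $N_f$, and two opposite arrows of R-charge $r$. Completing the square in (\ref{RV}) gives
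\begin{equation}
R(V)=\big\|V-(1-r)N_f\cR\big\|^2-(1-r)^2N_f^2\|\cR\|^2 .
\label{sqcd}
\end{equation}
So the quarks pull the gauge matrices toward the shape of the flavor background, with $(1-r)N_f$ colors. For
\begin{equation}
r=1-N_c/N_f
\end{equation}
the unique minimum is $V^0=N_c\cR$. This is the anomaly-free R-charge, and it lies in the allowed range exactly when $N_f>N_c$.

For other values of $r$, take $n$ in the interior of $I$. By (\ref{alpha}),
\begin{equation}
R(V^0\pm\alpha_n)-R(V^0)=\pm2\big(N_c-(1-r)N_f\big)\rho_n+2 .
\end{equation}
In the Veneziano limit one of the two signs gives a lower vacuum. In particular, {\it for $r=2/3$ the $S^3$ background is not the lowest vacuum unless $N_f/N_c=3$}. Changing $r$ adds a multiple of the conserved axial charge to $H$. It leaves the eigenstates unchanged, but it decides which of them dominates the Euclidean path integral.

\subsection{General quivers}

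At a gauge node, the cubic gauge anomaly and the R-anomaly of the field theory have the coefficients
\begin{equation}
\cG_a=\sum_{e:b\to a}N_b-\sum_{e:a\to b}N_b,\qquad
\cA_a=2N_a+\sum_{e:b\to a}(r_e-1)N_b+\sum_{e:a\to b}(r_e-1)N_b .
\end{equation}
Both appear in the matrix model.

Consider first the Gauss law. Apply the counting (\ref{sea}) to the $U(1)$ which rotates a single block $[n]$ at the node $a$. The Fock vacuum on the background (\ref{bg}) has the charge $\cG_a\langle[n],\cR\rangle$. If all $\cG_a$ vanish, it is invariant under the unbroken gauge group. If $\cG_a\neq0$ it is not.

The latter cannot be repaired by a term $\Tr A_t$, or by gauging only $SU(K_a)$. Either change would only allow a charge proportional to $n$, whereas for $n$ in the interior of $I$ the second difference of the charge is $-\cG_a\langle\alpha_n,\cR\rangle=-\cG_a\rho_n\ne0$. Thus {\it the perturbative vacuum is a physical state if and only if the gauge anomaly cancels}.

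Next write a general vacuum as $V_a=N_a(\cR+u_a)$, with $u_a=0$ at the flavor nodes. For $a\ne b$ let
\begin{equation}
\omega_{ab}=\sum_{e\ {\rm between}\ a\ {\rm and}\ b}(1-r_e).
\end{equation}
Substituting $2\langle u_a,u_b\rangle=\|u_a\|^2+\|u_b\|^2-\|u_a-u_b\|^2$ into (\ref{RV}), we obtain
\begin{equation}
R(V)-R(V^0)=\sum_{a\ {\rm gauge}}N_a\cA_a\Big(\langle u_a,\cR\rangle+\tfrac12\|u_a\|^2\Big)+\frac12\sum_{a<b}\omega_{ab}N_aN_b\|u_a-u_b\|^2 .
\label{squares}
\end{equation}
We call the quiver {\it admissible} if
\begin{itemize}
\item $\cG_a=\cA_a=0$ at every gauge node;
\item $\omega_{ab}\ge0$ whenever $a$ is a gauge node;
\item every gauge node is joined to a flavor node by a chain of pairs with $\omega_{ab}>0$.
\end{itemize}
The last two conditions hold for every connected quiver which has a flavor node and whose bifundamentals have $r_e<1$.

For an admissible quiver (\ref{squares}) is a sum of squares, which vanishes only if all $u_a=0$. Therefore $V^0$ is the unique minimum of $E(V)$. Its energy is
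\begin{equation}
E_0=\tfrac12\|\cR\|^2\Big(\sum_{a\ {\rm gauge}}N_a^2+\sum_{e:b\to a}(r_e-1)N_aN_b\Big).
\end{equation}
The bracket is the 't Hooft anomaly $\Tr R$. For example, SQCD and its Seiberg dual \cite{Seiberg94} are both admissible, and both have $E_0=-\frac12N_c^2\|\cR\|^2$ at every finite cutoff.

\subsection{Finite coupling}

So far we have compared Fock vacua. The following statement concerns the full Hamiltonian on gauge-invariant states.

\medskip\noindent
{\bf Theorem 1.} {\it Take an admissible quiver, any $\cR$, and any values of the couplings.

(i) Among the eigenstates of $H$ annihilated by $Q$ and $Q^\dagger$, exactly one has energy at most $E_0$. Its energy equals $E_0$, and it is annihilated by all four supercharges. At weak coupling it becomes the Fock vacuum on the background (\ref{bg}).

(ii) There is $\varepsilon_0>0$ such that this state is the unique ground state of $H_\varepsilon$ for $0<\varepsilon<\varepsilon_0$. At sufficiently weak coupling this holds for all $0<\varepsilon\le1/2$, and so for $H$ itself.}
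\medskip

We prove it in four steps. In this subsection the constants may depend on the matrix sizes and the couplings.

\subsubsection{Growth of the potential}

Let $b$ be the largest operator norm of a component of $B$ along a unit vector. Let $x_1\ge\cdots\ge x_K$ be the eigenvalues of $X_3$. With $X_\pm=X_1\pm iX_2$ and $B_+=B_1+iB_2$, we have
\begin{equation}
[X_3,X_+]=X_+-B_+,\qquad[X_+,X_-]=2(X_3-B_3).
\end{equation}
Let $p$ be the first index with $x_p-x_{p+1}>2b+1$, or $p=K$ if there is none. The first relation gives $|(X_+)_{ij}|\le1$ for $i\le p<j$. The trace of the second over the first $p$ eigenvectors then gives $\sum_{i\le p}x_i\le pb+K^2/2$. Hence
\begin{equation}
x_1\le b+K^2/2+K(2b+1).
\end{equation}
The same bound holds along every axis and in both directions. Together with the scalar masses, it implies $\cV\ge c|x|^2-C$ with $c>0$.

Since ${\cal M}$ grows at most linearly,
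\begin{equation}
H\ge\frac1{2z}|-i\nabla-z{\bf a}|^2+\frac z2\cV-C .
\label{coercive}
\end{equation}
Thus $H$ is bounded below and has discrete spectrum.

\subsubsection{Weak coupling}

For $z\to\infty$ we use the standard harmonic approximation \cite{Simon83}. The zero set of $\cV$ is a finite union of compact gauge orbits, and the transverse Hessian is nondegenerate. Away from these orbits $z\cV$ dominates ${\cal M}$. Near an orbit, a gauge-invariant wave function is a function on the normal slice which is invariant under the unbroken group. The low-lying spectrum therefore tends to the union of the invariant Fock spectra of \S~\ref{sec:casimir}.

For an admissible quiver the lowest level of this union is nondegenerate, and it is the Fock vacuum on $V^0$. So for large $z$ the exact ground state is nondegenerate. It overlaps with that Fock vacuum, and hence has $R=R(V^0)$. The supercharges commute with $H$ and change $R$, so they must annihilate it. Its energy is then exactly $R(V^0)/2=E_0$.

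\subsubsection{Independence of the coupling}

Fix the eigenvalue $E$ of $R/2+J_3$, which commutes with $Q$. Let ${\cal H}(z,E)$ be the space of states in this sector annihilated by $Q$ and $Q^\dagger$. By (\ref{alg}) they have $H=E$, so this space is finite-dimensional. We show that its dimension does not depend on $z$.

The operator $F=\psi_\uparrow^\dagger\psi_\uparrow-\lambda^\dagger\lambda$ satisfies $[F,{\sf d}]={\sf d}$ and $[F,{\sf q}]=0$. Hence (\ref{Q}) can be written as
\begin{equation}
Q_z=\sqrt z\;G_z^{-1}({\sf d}+{\sf q})\,G_z,\qquad G_z=z^Fe^{zh}.
\label{conj}
\end{equation}
The operator $G_z$ commutes with the gauge group, $R$ and $J_3$. It is unbounded, so we need to know how fast the states decay.

The components of $\nabla h$ are combinations of $B_i$, $\phi^\dagger\cdot{\sf T}^A\phi$ and $(\Pi_3+\frac12)\phi$. Therefore $|\nabla h|^2\le C_1\cV$, with $C_1$ independent of $z$. We now follow Agmon's method \cite{Agmon82}. For $v\in{\cal H}(z,E)$ and a bounded Lipschitz function $f$, the eigenvalue equation gives
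\begin{equation}
\big(e^fv,(H-E)e^fv\big)=\frac1{2z}\int|\nabla f|^2e^{2f}|v|^2 .
\end{equation}
Take $f=\delta\min(|h|,\ell)$ with $\delta=z/\sqrt{2C_1}$. By (\ref{coercive}),
\begin{equation}
\int\Big(\frac z4\cV-C-E\Big)e^{2f}|v|^2\le0 .
\end{equation}
The bracket exceeds 1 outside a compact set. Hence $\int e^{2f}|v|^2$ is bounded uniformly in $\ell$, and $e^{\delta|h|}v$ is normalizable.

For $|z'-z|<\delta$ we may thus define the normalizable states
\begin{equation}
u=G_{z'}^{-1}G_zv,\qquad\tilde u=G_{z'}G_z^{-1}v .
\end{equation}
By (\ref{conj}), $Q_{z'}u=0$ and $Q_{z'}^\dagger\tilde u=0$. These equations hold in the operator sense, since the derivative terms of $Q$ have constant coefficients and the usual cutoff argument applies.

The sector is the orthogonal sum of ${\cal H}(z',E)$ and the closures of the ranges of $Q_{z'}$ and $Q_{z'}^\dagger$. The state $u$ has no component in the third summand, and $\tilde u$ has none in the second. Denoting the projection onto ${\cal H}(z',E)$ by ${\sf P}$, we find for two states $v_1,v_2$
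\begin{equation}
({\sf P}\tilde u_1,{\sf P}u_2)=(\tilde u_1,u_2)=(v_1,v_2).
\end{equation}
So $v\mapsto{\sf P}u$ is injective. Exchanging $z$ and $z'$ shows that $\dim{\cal H}(z,E)$ is locally constant, and hence constant.

By the weak-coupling result, this dimension is 0 for $E<E_0$ and 1 for $E=E_0$. The map above preserves $R$ and $J_3$, so the state at $E_0$ has $J_3=0$ and $H=R/2$. This proves (i).

\subsubsection{The ground state}

We have
\begin{equation}
H_\varepsilon=(1-2\varepsilon)\big(H-\tfrac12R\big)+2\varepsilon H .
\end{equation}
The state in (i) has $H_\varepsilon=2\varepsilon E_0$. For $0<\varepsilon\le1/2$, any eigenstate with $H>E_0$ lies higher, because $H-R/2\ge0$. There are finitely many other eigenstates with $H\le E_0$, and by (i) each of them has $H-R/2>0$. They also lie higher once $\varepsilon$ is small. At weak coupling there are no such states. This proves (ii).

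Consequently, the thermal path integral for $H_\varepsilon$, taken over all matrix configurations, projects onto the $S^3$ vacuum at low temperature. For SQCD the supercharge does not depend on $r$. Hence for $N_f>N_c$ the same state is an exact supersymmetric eigenstate of the model of \cite{HMM}, and tunneling does not lift it.

\section{Anomalies in the reduced model}\label{sec:anomaly}

We now drop the assumption of admissibility. By (\ref{CS}) and the reduction rule, the instanton number of the field theory is mapped as
\begin{equation}
\frac1{8\pi^2}\int\Tr F\wedge F\ \to\ 4\kappa\int dt\,\Tr(\dot X_iB_i)=\kappa\big[\CS(X)\big]_{t=-\infty}^{t=\infty},
\label{inst}
\end{equation}
with a fixed choice of orientation. The function $\CS$ is invariant under the whole of $U(K)$. A path with nonzero instanton number therefore has to end in a different vacuum.

\subsection{Instantons and the index}

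Consider any path from a vacuum $V$ to a vacuum $V'$. Since $\dim V_a=\dim V'_a$, we can expand
\begin{equation}
V_a-V'_a=\sum_{n\ge1}\nu^a_n\alpha_n,\qquad\nu^a_n=\langle[n],V_a-V_a'\rangle\in{\mathbb Z}.
\end{equation}
On $[n]$ we have $\CS=(n^3-n)/6$, so that
\begin{equation}
\CS(V_a')-\CS(V_a)=\sum_nn\,\nu^a_n .
\end{equation}
Each $\alpha_n$ is realized by a known solution \cite{Kron90,BHP00}. On two copies of $[n]$, take $X_i=L_i+f(t)\sigma_i/2$ with $f=1/(1+e^{-t})$. It solves $\dot X_i=B_i$ and ends at $[n-1]\oplus[n+1]$.

The Euclidean Weyl operator is $\partial_t-\cD+c$, with $c=c_e$ for an arrow and $c=-1/2$ for a gaugino. In a vacuum, $\cD-c$ is invertible and has $n_+=K_aK_b+\langle V_a,V_b\rangle$ positive eigenvalues. The solutions which decay in the past form a space of dimension $n_+(-\infty)$. Those which decay in the future form a space of codimension $n_+(+\infty)$. The index is therefore
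\begin{equation}
{\rm ind}=\langle V_a,V_b\rangle-\langle V_a',V_b'\rangle .
\end{equation}
For a path which starts on the background (\ref{bg}), this becomes
\begin{equation}
{\rm ind}=N_bk_a+N_ak_b-\sum_{n\ge1}(\nu^a_n-\nu^a_{n-1})(\nu^b_n-\nu^b_{n-1}),\qquad k_a=\sum_{n\in I}\rho_n\nu^a_n ,
\label{index}
\end{equation}
where $\nu_0=0$.

Suppose that $\nu$ is supported in $I$. For the regular background, the integer $k_a$ is exactly the instanton number (\ref{inst}). For the band, the two differ by at most $(T/2P)\sum_n|\nu_n^a|$. The first two terms of (\ref{index}) are thus the four-dimensional index of a bifundamental fermion. The last term is independent of the ranks, so it is subleading at large $N$ for fixed $\nu$. It vanishes when one end is a flavor node. In particular, {\it each of the two quark multiplets of the reduced SQCD has index exactly $N_fk$, at finite matrix size}.

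A classical $U(1)$ charge is exactly conserved in the matrix model, but it includes the charge (\ref{sea}) of the Dirac seas. In a transition from $V$ to $V'$ a sea loses ${\rm ind}$ fermions, and the excitations gain the corresponding charge. This is 't Hooft's selection rule \cite{tHooft76}. It also explains \S~\ref{sec:sqcd}. Vacua which differ by instantons receive different energies at order $N$ exactly when the R-symmetry is anomalous.

\subsection{The anomaly equation}

Next we derive the anomaly for configurations which need not be near a vacuum. Take a Weyl fermion between two nodes of ranks $N$ and $M$, with matrices
\begin{equation}
X_i=L_i+A_i,\qquad Y_i=L_i+A_i'
\end{equation}
around the background (\ref{bg}). For a gaugino $Y=X$, and for a flavor node $A'=0$.

As usual, the anomaly is computed for a smooth gauge field. We assume that the operator norms of $A_i$, $A_i'$, $[L_j,A_i]$ and $[L_j,A_i']$ are at most $\gamma$. We also assume that the partial traces of $A_i$ over ${\mathbb C}^N$ and of $A_i'$ over ${\mathbb C}^M$ vanish, as for $SU(N)\times SU(M)$ gauge fields. Otherwise the matrices are arbitrary. Define
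\begin{equation}
\eta_\Lambda=\tfrac12\Tr\erf(\cD/\Lambda),\qquad\cN=\kappa NM\dim\cR,
\end{equation}
and let $\xi=T/P$ for the band and $\xi=0$ for the regular background.

\medskip\noindent
{\bf Theorem 2.} {\it For every $\Lambda>0$,
\begin{equation}
\Big|\Big[\eta_\Lambda+\kappa M\,\CS(X)+\kappa N\,\CS(Y)\Big]^{A,A'}_{0,0}\Big|\le C\,\cN\Big(\frac1\Lambda+\min\Big(1,\frac\Lambda T\Big)+\xi\Big),
\label{thm2}
\end{equation}
where the bracket denotes the change from $A=A'=0$, and $C$ depends only on $\gamma$.}
\medskip

The Chern-Simons terms themselves change by an amount of order $\cN$. For instance, for even $N$ and $A_i=f\sigma_i/2$, the first of them changes by $\cN(3f^2-2f^3)/2$. Thus the error is negligible for $1\ll\Lambda\ll T$ and $\xi\ll1$.

\subsubsection{Proof of the estimate}

We vary the spectral asymmetry along a path, as in the continuum \cite{APS75}. Let $\cL_i$ be $\Pi_i$ at $A=A'=0$, let $U_i\psi=A_i\psi-\psi A_i'$, and set $\Pi_i=\cL_i+sU_i$ for $0\le s\le1$. With $\tau=\Lambda^{-2}$,
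\begin{equation}
\frac{d\eta_\Lambda}{ds}=\sqrt{\frac\tau\pi}\,\Tr\big(\sigma_iU_i\,e^{-\tau\cD^2}\big),\qquad
\cD^2=\Omega+\sigma_i{\cal B}_i,\qquad\Omega=\Pi_i^2+\tfrac14 .
\label{deta}
\end{equation}
Here ${\cal B}_i\psi=B_i(X_s)\psi-\psi B_i(Y_s)$, with $X_s=L+sA$ and $Y_s=L+sA'$. The operators $U_i$, $[\cL_j,U_i]$ and ${\cal B}_i$ are bounded by constants which depend only on $\gamma$. Assume first that $\tau\le1$.

Put $\Omega_0=\cL_i^2+\frac14$ and $Z=\Tr e^{-\tau\Omega_0/4}$. Since $\Omega\ge\Omega_0/2-C$, the min-max principle gives $\Tr e^{-\tau\Omega/2}\le CZ$. In the Schatten norms we then have, for $0<u\le1$,
\begin{equation}
\|e^{-u\tau\Omega}\|_{1/u}\le(CZ)^u,\qquad\|\Pi_ie^{-u\tau\Omega}\|_{1/u}\le(u\tau)^{-1/2}(CZ)^u .
\label{schatten}
\end{equation}
The same bounds hold for $\Omega_0$ and $\cL_i$.

Expand (\ref{deta}) in $\sigma_i{\cal B}_i$. The zeroth order vanishes by the spin trace, and H\"older's inequality bounds the second and higher orders. Hence
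\begin{equation}
\Tr\big(\sigma_iU_ie^{-\tau\cD^2}\big)=-2\tau\int_0^1du\,\Tr\big(U_ie^{-u\tau\Omega}{\cal B}_ie^{-(1-u)\tau\Omega}\big)+O(\tau^2Z),
\end{equation}
where the trace on the right does not include spin. Now
\begin{equation}
\Omega-\Omega_0=s(\Pi_iU_i+U_i\cL_i),\qquad[\Omega_0,U_i]=\cL_j[\cL_j,U_i]+[\cL_j,U_i]\cL_j .
\end{equation}
By Duhamel's formula and (\ref{schatten}), both $e^{-u\tau\Omega}-e^{-u\tau\Omega_0}$ and $[e^{-u\tau\Omega_0},U_i]$ have $1/u$-norm at most $C\sqrt\tau\,(CZ)^u$. We can therefore replace $\Omega$ by $\Omega_0$ and move one heat kernel through $U_i$. This gives
\begin{equation}
\frac{d\eta_\Lambda}{ds}=-\frac{2\tau^{3/2}}{\sqrt\pi}\Tr\big(U_i{\cal B}_ie^{-\tau\Omega_0}\big)+O(\tau^2Z).
\label{deta2}
\end{equation}

In $U_i{\cal B}_i$, the terms which act on both sides of $\psi$ drop out. Indeed $\Omega_0$ does not act on color, and each such term contains the color trace of a single $A_i$ or $A_i'$. For the term which acts only from the left, we trace $e^{-\tau\Omega_0}$ over the right index. By Schur's lemma the result is a number $M\zeta_n$ on each block $[n]$. Since $\Omega_0=d^2/4$ on $[d]$,
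\begin{equation}
\zeta_n=\sum_{d\ge1}d^2e^{-\tau d^2/4}\,\vartheta_{n,d},\qquad
\vartheta_{n,d}=\frac1{nd}\sum_{[n']\subset[n]\otimes[d]}\rho_{n'},
\end{equation}
with $\rho_{n'}=0$ outside $I$.

The dimensions $n'$ in this sum add up to $nd$, so $\vartheta_{n,d}$ is an average of $\rho_{n'}/n'$. It follows that $0\le\vartheta_{n,d}\le2\kappa$, and in particular $Z\le C\tau^{-3/2}\cN$. Moreover $|\vartheta_{n,d}-\kappa|\le\kappa\xi$, unless $n$ lies within a distance $d$ of an end of $I$. Those blocks make up a fraction at most $C\min(1,d/T)$ of $\dim\cR$. Finally,
\begin{equation}
\sum_{d\ge1}d^2e^{-\tau d^2/4}=2\sqrt\pi\,\tau^{-3/2}\big(1+O(\sqrt\tau)\big).
\end{equation}
The term which acts only from the right is treated in the same way. Inserting these results into (\ref{deta2}), we obtain
\begin{equation}
\frac{d\eta_\Lambda}{ds}=-4\kappa M\,\Tr\big(A_iB_i(X_s)\big)-4\kappa N\,\Tr\big(A'_iB_i(Y_s)\big)+O\Big(\cN\Big(\frac1\Lambda+\min\Big(1,\frac\Lambda T\Big)+\xi\Big)\Big).
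\end{equation}
Integration over $s$, with (\ref{CS}), gives (\ref{thm2}).

For $\tau>1$, equation (\ref{deta}) gives $|d\eta_\Lambda/ds|\le C\sqrt\tau\,\Tr e^{-\cD^2}\le C\cN/\Lambda$. The Chern-Simons terms change by at most $C\cN$, so (\ref{thm2}) holds in this case too.

\subsubsection{The axial charge}

Let $e_k$ be the eigenvalues of $\cD$ and $\hat n_k$ the occupation numbers. The fermion number of the matrix model, and the gauge-invariant regularized fermion number used in field theory, are
\begin{equation}
\hat N=\sum_k\big(\hat n_k-\tfrac12\big),\qquad
\hat N_\Lambda=\sum_k\big(\hat n_k-\tfrac12\big)\big(1-\erf(|e_k|/\Lambda)\big).
\end{equation}
Let $\hat x_k$ count the excitations of the sea, i.e.\ $\hat x_k=1-\hat n_k$ for $e_k\ge0$ and $\hat x_k=\hat n_k$ for $e_k<0$. Then we have the exact operator identity
\begin{equation}
\hat N=\hat N_\Lambda+\eta_\Lambda(X,Y)-\sum_k\erf(e_k/\Lambda)\,\hat x_k .
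\label{op}
\end{equation}
The last term is bounded by $(2/\Lambda)\sum_k|e_k|\hat x_k$. It is therefore a $1/\Lambda$ correction when the excitation energy is of order $\cN$.

Now take a classical $U(1)$ symmetry, under which the fermion $f$ has charge $y_f$. Let ${\cal J}$ be its conserved charge in the matrix model, and let ${\cal J}_\Lambda$ be the same charge with each $\hat N$ replaced by $\hat N_\Lambda$. Combining (\ref{op}) with Theorem 2, we find, up to the errors just stated,
\begin{equation}
{\cal J}={\cal J}_\Lambda-\sum_{a\ {\rm gauge}}\cA_a[y]\,\kappa\,\CS(X^a)+{\rm const},\qquad
\cA_a[y]=\sum_{\text{ends of $f$ at $a$}}y_fN_b .
\label{ABJ}
\end{equation}
Here $b$ is the other end of $f$, and a gaugino or an adjoint has two ends at $a$. For the R-symmetry $\cA_a[y]=\cA_a$, and for the axial symmetry of SQCD it is $2N_f$.

Since ${\cal J}$ is constant, the change of ${\cal J}_\Lambda$ between any two times is $\cA_a[y]$ times the topological charge (\ref{inst}) in that interval, summed over $a$. This is the Adler-Bell-Jackiw equation \cite{ABJ} integrated over $S^3$, with the correct coefficient.

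This answers the question raised in \cite{HMM}. No effect is needed to break the symmetry of the matrix model. {\it Its generator corresponds to the conserved charge of the field theory which includes the Chern-Simons term, and the physical axial charge ${\cal J}_\Lambda$ is anomalous.}

\subsection{Chern-Simons gauge theories}

Theorem 2 also applies to the zero-dimensional reduced models of Chern-Simons-matter theories. There a term of level $k$ contributes the phase $e^{2\pi ik\kappa\,\CS(X)}$. Consider a bifundamental fermion of mass $m>0$ with determinant $\det(m+i\cD)$. It occurs, for example, in a chiral multiplet with R-charge one and a real mass.

Using $\arctan x=\sqrt\pi\int_0^\infty du\,e^{-u^2}\erf(ux)$, we have
\begin{equation}
\arg\det(m+i\cD)=2\sqrt\pi\int_0^\infty du\,e^{-u^2}\,\eta_{m/u}.
\end{equation}
We average (\ref{thm2}) over $u$. For $1\le m\le T/2$ this gives
\begin{equation}
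\arg\det(m+i\cD)={\rm const}-\pi\kappa\big(M\,\CS(X)+N\,\CS(Y)\big)+O\Big(\cN\Big(\frac1m+\frac mT\log\frac Tm+\xi\Big)\Big).
\end{equation}
Thus for $1\ll m\ll T$ and $\xi\ll1$ the two levels are shifted by $-M/2$ and $-N/2$. The signs are reversed for negative mass. This is the parity anomaly \cite{Redlich84}, and it is of leading order in the planar limit.

\section{Conclusion and Discussions}

We have shown that, for an admissible quiver, the background of the Eguchi-Kawai model need not be chosen by hand. It gives the unique supersymmetric state of lowest energy at every coupling and every finite size, and the unique ground state in a suitable R-frame. For SQCD this requires $N_f>N_c$ and $r=1-N_c/N_f$. We have also found how the reduced models realize the gauge anomaly, the chiral anomaly and the parity anomaly.

Let us state the limits of these results. Theorem 1 identifies the vacuum of the matrix model. The agreement of its correlation functions with those of the field theory still rests on the planar diagrammatic argument of \cite{IIST08,HMM,KST09}, and we have not discussed the renormalization needed in the continuum limit. The number $\varepsilon_0$ may depend on the coupling and on the matrix size. Theorem 2 is a statement about smooth gauge fields, whereas the index (\ref{index}) holds for arbitrary paths between vacua.

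Flavor is essential for the selection of the background. Without it, (\ref{squares}) is unchanged by a common shift of all the $u_a$ when the R-anomaly vanishes, as in ${\cal N}=4$ super Yang-Mills theory. It would be interesting to find a mechanism which works in that case and for the ABJM theory. For numerical work, one should also note that the terms with $c_e$ make the Euclidean bosonic action complex. The severity of the resulting sign problem remains to be studied.

\end{document}
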